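\documentclass[amsmath,amssymb]{revtex4}
\begin{document}
\title{Anomalous transport: exact amplitudes and the shape of the transition.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove exact asymptotics for transport moments of every real order at and
above the phase transition of the spectrum, for intermittent maps and for the
planar Lorentz gas with infinite horizon, and we find the scaling functions of
the transition. For the Lorentz gas in equilibrium the moment of order $q>2$ is
asymptotic to $q\Omega t^{q-1}/(q-2)$, where $\Omega$ is an explicit sum over
corridors. The mean square displacement is $2\Omega t\ln t+Bt+O(t^{1-\delta})$,
with $B$ given by a convergent Green--Kubo formula.
\end{abstract}

\maketitle

In a weakly chaotic system, stretches of irregular motion alternate with long
episodes of almost free flight. The long flights are rare, but they control the
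high moments of the displacement $X_t$, so that the exponent in
\begin{equation}
\langle |X_t|^q\rangle=t^{\nu(q)+o(1)}
\end{equation}
has a corner at a critical order $q_c$ \cite{CMMV}. Artuso and Cristadoro
\cite{AC} obtained $\nu(q)$ from cycle expansions of the even moments, for two
families of intermittent maps and for the Lorentz gas with infinite horizon (see
also \cite{AHO}). The orders of growth were later proved by Gou\"ezel and
Melbourne \cite{GM} (see also \cite{DM}), together with convergence of the
rescaled moments to those of the limit law when $q<q_c$. For $q\ge q_c$ these
theorems give bounds up to unspecified constants. Amplitudes have been computed
for L\'evy walks \cite{RDHB}, whose flights are independent by construction, and
such walks have served as models of the Lorentz gas \cite{FD}. For the gas
itself, Dettmann \cite{Det} argued that the $t\ln t$ term of the mean square
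displacement is twice what the central limit theorem \cite{Ble,SV,CD} suggests.
This doubling is a theorem for billiards with cusps \cite{BCD}. For the Lorentz
gas a proof has been announced (see \cite{CGLS}), though we know of no published
one. At accessible times the $t\ln t$ term is masked by a linear one, which in
\cite{CGLS} was fitted on the assumption that nothing like $t\ln\ln t$
intervenes.

In this paper we prove exact asymptotics for all real $q\ge q_c$ in the three
kinds of system studied in \cite{AC}, with no piecewise linear or stochastic
approximation. We obtain the amplitudes above the transition, eq.~(\ref{high}),
the second moment including its linear term, eq.~(\ref{second}), and the scaling
form of the transition, eq.~(\ref{window}). The explicit results for the Lorentz
gas are (\ref{Ltail})--(\ref{LB}). The guiding idea, that a large deviation is
due to one long flight, is classical \cite{Nag,VBB}. Rigorous versions exist for
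sums of a prescribed number of dependent terms \cite{MW,IT,FFMT}, and upper
bounds are known for the Lorentz collision map \cite{MPT}. Here we need a version
at fixed physical time, valid up to the ballistic scale, with errors small by a
power of $t$, so that it can be matched to the bulk of the distribution.

We describe the method for a sequence of flights at constant velocity, driven by
a map $T$ that preserves a probability $\mu$. A point $x$ labels a flight of
duration $\tau(x)$ and displacement $\xi(x)\in\mathbf{R}^d$, with $\inf\tau>0$,
$|\xi|\le\tau$ and $\mu(\xi)=0$. We write $v=\xi/\tau$, $\bar\tau=\mu(\tau)$,
$g_j=g\circ T^j$ and $r\wedge s=\min(r,s)$. An initial condition is a pair
$(x,u)$, where $u\in(0,\tau(x)]$ is the time left in flight $0$, so that flight
$j\ge1$ starts at $t_j=u+\tau_1+\dots+\tau_{j-1}$. Brackets denote averages over
a law $P$ of $(x,u)$ whose $x$-marginal is $h\,d\mu$, with $h\le C\tau$. We make
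three assumptions, all of which will be verified in the examples.

(i) \emph{Flights decorrelate exponentially.} There are $\theta<1$ and countable
partitions $\mathcal Q_0,\mathcal Q_1,\dots$, each refining the previous one,
such that $\tau$, $\xi$ and $h/\tau$ vary by at most $C\theta^k$ on each atom of
$\mathcal Q_k$, and
\begin{equation}
|\mu(E\cap E')-\mu(E)\mu(E')|\le C\theta^{\,n-k}
\label{mix}
\end{equation}
whenever $E$ is determined by the $\mathcal Q_k$-itinerary at times $0,\dots,i$
and $E'$ by that at times $\ge i+n$.

(ii) \emph{Durations have a power tail.} For some $\alpha>1$ there are finite
measures $\omega,\omega'$ such that, weakly as $s\to\infty$,
\begin{equation}
s^{\alpha}\mu(\tau>s,\,v\in\cdot\,)/\bar\tau\to\omega,\qquad
s^{\alpha-1}P(u>s,\,v\in\cdot\,)\to\omega'.
\end{equation}
We put $\omega_q=\int|v|^q d\omega$ and $\omega'_q=\int|v|^q d\omega'$.

(iii) \emph{Long flights do not cluster.} For some $\delta>0$ and all $j\ge1$,
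$s>0$, we have $\mu(\tau>s,\tau_j>s)\le Cs^{-\alpha-\delta}$.

These assumptions pass to each component of $\xi$, which is why we allow $|v|<1$.
The exponent of the bulk and the critical order will be
\begin{equation}
a=\max(1/2,1/\alpha),\qquad q_c=\frac{\alpha-1}{1-a}=\max(\alpha,2\alpha-2).
\end{equation}
In the proofs the units are such that $\tau\ge1$, the time $t$ is large, and the
constants $C$, $\delta>0$, $\theta<1$ may change from line to line. A quantity is
\emph{negligible} if it is $O(t^{-p})$ for every $p$. We set $N=\lceil 2t\rceil$,
which exceeds the index of any flight begun by time $t$, and
$m=\lceil\ln^2t\rceil$, so that $\theta^m$ is negligible. Let $g^{(k)}$ be the
conditional average of $g$ on $\mathcal Q_k$, and let $\ell=\tau^{(0)}=\tau+O(1)$.
Given a level $R\ge2$, flight $j$ is \emph{long} if $\ell_j>R$ and \emph{short}
otherwise, and $g^R=g\,1_{\{\ell\le R\}}$.

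We begin with the correlations between flights. For $j\ge1$ and $r,s\ge1/2$, the
probability $\mu(\ell>r,\ell_j>s)$ is at most $C\max(r,s)^{-\alpha}$ by (ii), and
at most $C\min(r,s)^{-\alpha-\delta}$ by (iii). A weighted geometric mean of the
two bounds gives, for each $\beta\in(0,\alpha)$ and a smaller $\delta$,
\begin{equation}
\mu(\ell>r,\ell_j>s)\le C\,r^{-\beta-\delta}s^{\beta-\alpha-\delta}.
\label{pair}
\end{equation}
Let $g$ be $\tau$, a component of $\xi$, or the $\mathcal Q_0$-average of one of
these. Split $g^R$ into pieces $g_{[r]}$ supported on $\{r<\ell\le2r\}$,
$r=\frac12,1,2,4,\dots$. The covariance of $g_{[r]}$ and $g_{[s]}\circ T^j$ is
$O(rs\,\theta^{j/2})$, by (i) with $k=\lfloor j/2\rfloor$. It is also
$O((rs)^{1-\alpha/2-\delta})$, by (\ref{pair}) with $\beta=\alpha/2$. Another
geometric mean yields
\begin{equation}
|\mathrm{cov}(g_{[r]},g_{[s]}\circ T^j)|\le C\theta^{j}(rs)^{1-\alpha/2-\delta},
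\qquad j\ge1.
\label{shell}
\end{equation}
Summing, and adding the variance, we get
\begin{equation}
\sum_{j\ge0}|\mathrm{cov}(g^R,g^R_j)|\le CV_R,
\label{var}
\end{equation}
where $V_R$ equals $1$, $\ln R$ or $R^{2-\alpha}$ according as $\alpha>2$,
$\alpha=2$ or $\alpha<2$. When $\alpha\ge2$ the products $|\xi||\xi_j|$, $j\ge1$,
are integrable by (\ref{pair}), and (\ref{shell}) is summable over all $r,s$.
In that case the series below converges exponentially, and
\begin{equation}
G:=\frac{2}{\bar\tau}\sum_{j\ge1}\mu(\xi\cdot\xi_j)
=\frac{2}{\bar\tau}\sum_{j\ge1}\left[\mu(\xi^R\cdot\xi^R_j)-|\mu(\xi^R)|^2\right]
+O(R^{-\delta}).
\label{GK}
\end{equation}

Sums of short flights are controlled by Rio's inequality \cite[Thm.~6.3]{Rio}.
Consider a centered stationary sequence bounded by $M$, with strong mixing
coefficients $\chi_j$ and with absolute covariances summing to $V$. For $p>2$ the
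$p$-th absolute moment of a sum of $n$ consecutive terms is at most
$C_p[(nV)^{p/2}+nM^p\sum_{j\ge0}(j+1)^{p-2}\chi_j]$. For $g=\tau$ or a component
of $\xi$, we apply this to each centered term of
\[
g^R=(g^{(0)})^R+\sum_{k\ge1}(g^{(k)}-g^{(k-1)})^R .
\]
The first term is handled by (\ref{var}). By (i), the $k$-th contributes at most
$Ck\theta^k\sqrt n$ to the $L^p(\mu)$ norm. Since
$|\mu(g^R)-\mu(g)|\le CR^{1-\alpha}$, every interval $I$ of integers satisfies
\begin{equation}
\Big\|\sum_{j\in I}\big(g^R_j-\mu(g)\big)\Big\|_p\le
C\left(\sqrt{|I|V_R}+|I|^{1/p}R+|I|R^{1-\alpha}\right).
\label{ros}
\end{equation}
From now on $t^{1/4}\le R\le t$. If $|I|\le N$ and $|I|^a\le R$, the right-hand
side is at most $CRt^{1/p}$. Markov's inequality with $p$ large then shows that
for any $\epsilon>0$, outside a set of negligible measure,
\begin{equation}
\Big|\sum_{j\in I}\xi^R_j\Big|+\Big|\sum_{j\in I}(\tau^R_j-\bar\tau)\Big|\le Rt^\epsilon
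\quad\text{for all intervals } I\subset[1,N]\text{ with }|I|^a\le R.
\label{conc}
\end{equation}
The exceptional set is negligible for $P$ too, by H\"older's inequality, because
$h\in L^{p}(\mu)$ for $1<p<\alpha$.

Next we count long flights under $P$. Let $E$ be determined by the
$\mathcal Q_m$-itinerary up to time $i\ge0$, and $E'$ by that from time $i+2m$ on.
Replacing $h$ by $h^{(m)}\wedge\theta^{-m/2}$ makes a negligible error in $L^1$,
so (\ref{mix}) gives, uniformly in $E$ and $E'$,
\begin{equation}
P(E\cap E')=P(E)\mu(E')+\text{negligible}.
\label{forget}
\end{equation}
Hence $P(\ell_j>R)\le CR^{-\alpha}$ for $j\ge2m$. From $h\le C\ell$ we also have
$P(\ell>R)\le CR^{1-\alpha}$. For every $j\ge1$ we have
$P(\ell_j>R)\le CR^{1-\alpha-\delta}$, by integrating (\ref{pair}) over $r$ with
$\beta=1$. Thus, for any $I\subset[0,N]$,
\begin{equation}
\sum_{j\in I}P(\ell_j>R)\le C\left(R^{1-\alpha}+|I|R^{-\alpha}\right).
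\label{one}
\end{equation}
For two long flights $i<j$ there are three cases. If $j-i\ge2m$ we factorize by
(\ref{forget}). If $j-i<2m$ and $i\ge2m$ we use (\ref{forget}) and (iii). For the
remaining $O(m^2)$ pairs we keep only the condition on flight $j$. The result is
\begin{equation}
\sum_{0\le i<j\le N}P(\ell_i>R,\ell_j>R)
\le C\left(t^2R^{-2\alpha}+tmR^{-\alpha-\delta}+m^2R^{1-\alpha-\delta}\right).
\label{two}
\end{equation}

We can now find the tail of $X_t$. It will be expressed through the single-flight
function
\begin{equation}
F_t(r)=P\big((u\wedge t)|v|>r\big)
+\frac1{\bar\tau}\int_0^t\mu\big((\tau\wedge s)|v|>r\big)\,ds ,
\label{F}
\end{equation}
which vanishes for $r\ge t$ and is at most $Ctr^{-\alpha}$. The event in the
integral differs from $\{|\xi|>r\}$ only where $\tau>\max(r,s)$, so (ii) gives
\begin{equation}
F_t(r)=\frac{t}{\bar\tau}\,\mu(|\xi|>r)+O(r^{1-\alpha}),\qquad
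\lim_{r\to\infty}r^\alpha\mu(|\xi|>r)=\bar\tau\omega_\alpha .
\label{Fsimple}
\end{equation}
Fix a small $\eta>0$, put $K=t^{a+\eta}$, and let $K\le r\le t$. Take
$R=rt^{-3\epsilon}$ with $6\epsilon<\eta$, so that $R\ge N^a$ and
$tR^{-\alpha}\le t^{-\eta/2}$. If $\epsilon$ is small enough, the right-hand side
of (\ref{two}) is $O(t^{1-\epsilon}r^{-\alpha})$. Outside an event of that
probability, (\ref{conc}) holds and at most one of the flights $0,\dots,N$ is
long. The short flights, including the incomplete ones at the two ends, then
contribute $O(Rt^\epsilon)$ to $X_t$. If flight $j\ge1$ is long, its predecessors
are short, and so $t_j=j\bar\tau+O(Rt^\epsilon)$. Therefore
\begin{equation}
|X_t|=\max_{0\le j\le N}y_j+O(rt^{-2\epsilon}),\qquad
y_0=(u\wedge t)|v|,\quad y_j=\big(\tau_j\wedge(t-j\bar\tau)_+\big)|v_j| .
\end{equation}
For $r'\ge r/2$, the event $y_j>r'$ forces flight $j$ to be long. By Bonferroni's
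inequalities and (\ref{two}),
\[
P(\max_j y_j>r')=\sum_jP(y_j>r')+O(t^{1-\epsilon}r^{-\alpha}).
\]
The terms $1\le j<2m$ total $O(mR^{1-\alpha-\delta})$ and are absorbed in the
error. For $j\ge2m$, the variable $y_j$ is a uniformly Lipschitz function of
$(\tau_j,\xi_j)$, so passing to $\mathcal Q_m$-averages changes it negligibly. Up
to a negligible shift of $r'$, (\ref{forget}) then lets us replace $P$ by $\mu$.
What remains is a Riemann sum for the monotone integrand in (\ref{F}), with error
$O(mr^{-\alpha})$. We have proved that, for some $\delta=\delta(\eta)>0$ and
uniformly in $K\le r\le t$,
\begin{equation}
F_t(r+rt^{-\delta})-Ct^{1-\delta}r^{-\alpha}\le P(|X_t|>r)\le
F_t(r-rt^{-\delta})+Ct^{1-\delta}r^{-\alpha}.
\label{tail}
\end{equation}

To pass to moments we multiply by $qr^{q-1}$ and integrate, recalling that
$|X_t|\le t$. For bounded $q\ge\alpha-O(1/\ln t)$ this gives
\begin{equation}
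\langle|X_t|^q\rangle=\langle(|X_t|\wedge K)^q\rangle
+\int_K^tqr^{q-1}F_t(r)\,dr+O(t^{q+1-\alpha-\delta}).
\label{split}
\end{equation}
By Fubini's theorem the complete integral is
\begin{equation}
\Phi_q(t):=\int_0^tqr^{q-1}F_t(r)\,dr=\int_0^tqs^{q-1}
\Big[\langle|v|^q1_{\{u>s\}}\rangle
+\frac{t-s}{\bar\tau}\,\mu\big(|v|^q1_{\{\tau>s\}}\big)\Big]ds .
\label{Phi}
\end{equation}
Inserting (ii) we find, locally uniformly in $q>\alpha$,
\begin{equation}
\frac{\Phi_q(t)}{t^{q+1-\alpha}}\to
A_q:=\frac{q}{q+1-\alpha}\Big(\omega'_q+\frac{\omega_q}{q-\alpha}\Big).
\label{A}
\end{equation}
Let $q>q_c$. The first term in (\ref{split}) is at most $K^q$, and the range $r<K$
contributes $O(tK^{q-\alpha})$ to $\Phi_q$. Since
$q+1-\alpha-aq=(1-a)(q-q_c)>0$, both are absorbed in the error when $\eta$ is
small. This proves our first result:
\begin{equation}
\langle|X_t|^q\rangle=\Phi_q(t)+O(t^{q+1-\alpha-\delta})
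=\big(A_q+o(1)\big)\,t^{q+1-\alpha},\qquad q>q_c .
\label{high}
\end{equation}
For $\omega'=0$ the amplitude has the form found for L\'evy walks in \cite{RDHB}.

At the transition the first term of (\ref{split}) matters as well. To evaluate it
we compare $X_t$ with a sum of a fixed number of flights,
\[
W=\sum_{j=2m}^{2m+n-1}\xi_j,\qquad n=\lfloor t/\bar\tau\rfloor ,
\]
and we write $W^R$ for the same sum of the $\xi^R_j$. Choose $a<a_1<a_2<1$ and
$aa_2<a_3<a$, and let $J$ be the flight in progress at time $t$. By (\ref{one}),
with probability $1-O(t^{1-\alpha a_1})$ no flight is long at level $t^{a_1}$, and
(\ref{conc}) then gives $|J-n|\le t^{a_2}$. In that case $X_t-W$ consists of two
incomplete flights and two blocks of complete ones, with indices in
$[0,2m]\cup[n-t^{a_2},n+t^{a_2}]$. By (\ref{one}) all of these are short at level
$t^{a_3}$, except with probability $O(t^{a_3(1-\alpha)}+t^{a_2-\alpha a_3})$, and
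(\ref{conc}) then gives $|X_t-W|\le Ct^{a_3+\epsilon}$. As $\alpha a\ge1$, each
exceptional probability is a negative power of $t$. So
$P(|X_t-W|>t^{a-\delta_0})\le Ct^{-\delta_0}$ for some $\delta_0>0$ independent of
$\eta$. Passing to $\mathcal Q_m$-averages in $W$ and using (\ref{forget}), we
obtain for bounded $q\ge1$
\begin{equation}
\langle(|X_t|\wedge K)^q\rangle=\mu\big((|W|\wedge K)^q\big)+O(K^qt^{-\delta_0}).
\label{bulk}
\end{equation}
For small $\eta$ the error is $O(t^{aq-\delta_0/2})$.

Consider first $\alpha=q=2$, and put $H=t^{3/4}$. Expanding the square, and using
(\ref{shell}), (\ref{GK}) and $|\mu(\xi^H)|\le C/H$, we have
\[
\mu(|W^H|^2)=n\,\mu(|\xi^H|^2)+Gt+O(t^{1-\delta}).
\]
The proof of (\ref{tail}) applies to $W^H$ under $\mu$, with $y_j=|\xi^H_j|$ and
with $n\mu(|\xi^H|>r)$ in place of $F_t(r)$; when $R>H$ one uses (\ref{conc}) at
level $H$. Moreover $|W^H|\le CtH$ always, and $|W^H|\le t$ outside a negligible
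set. Integration over $r\ge K$ therefore gives
\[
\mu\big((|W^H|^2-K^2)_+\big)=n\,\mu\big((|\xi^H|^2-K^2)_+\big)+O(t^{1-\delta}).
\]
We subtract the two identities and remove the cutoff $H$, at a cost
$O(K^2tH^{-2})=O(t^{1/2+2\eta})$. By (\ref{Fsimple}),
$n\mu((|\xi|\wedge K)^2)=\int_0^K2rF_t(r)\,dr+O(K)$. Hence (\ref{bulk}) becomes
\begin{equation}
\langle(|X_t|\wedge K)^2\rangle=\int_0^K2rF_t(r)\,dr+Gt+O(t^{1-\delta}).
\label{bulk2}
\end{equation}
When this is inserted in (\ref{split}) the matching scale $K$ drops out, and we
have our second result:
\begin{equation}
\langle|X_t|^2\rangle=\Phi_2(t)+Gt+O(t^{1-\delta}),\qquad\alpha=2 .
\label{second}
\end{equation}

We now resolve the transition by setting $q=q_c+\lambda/\ln t$, with $\lambda$ any
fixed real number. If $\alpha\le2$, then (\ref{Fsimple}) and the substitution
$r=t^y$ show that the integral in (\ref{split}) equals
\[
\big(\alpha\omega_\alpha+o(1)\big)\,t\ln t\int_{a+\eta}^1e^{\lambda y}dy .
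\]
For $\alpha<2$ and $t^a\le r\le K$ we truncate $W$ at level $r$. Chebyshev's
inequality and (\ref{var}) give
$\mu(|W|>r)\le Cnr^{-\alpha}+Cr^{-2}(nV_r+n^2r^{2-2\alpha})\le Ctr^{-\alpha}$, so
(\ref{bulk}) is at most $Ct(1+\eta\ln t)$. For $\alpha=2$ we write the first term
of (\ref{split}) as $\int_0^Kqr^{q-1}P(|X_t|>r)\,dr$. The range $r<\sqrt t$ gives
$O(t)$, and on the rest $r^{q-2}=e^{\lambda/2}(1+O(\eta))$. By (\ref{bulk2}) and
(\ref{Fsimple}), the term is $(\omega_2e^{\lambda/2}+O(\eta)+o(1))\,t\ln t$. In
both cases we let $t\to\infty$ and then $\eta\to0$.

If $\alpha>2$, then $q_c>\alpha$, and by (\ref{A}) the integral in (\ref{split})
is $(A_{q_c}e^\lambda+o(1))\,t^{\alpha-1}$. A centered stationary sequence with
exponential strong mixing and a finite moment of order greater than two obeys the
central limit theorem \cite{Ibr}. This applies to each $\xi^{(k)}$. As in the
proof of (\ref{ros}), the remainder $\xi-\xi^{(k)}$ contributes
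$O(k\theta^k\sqrt n)$ to $W$ in $L^2$. Thus $W/\sqrt t$ converges in law to a
centered Gaussian vector $Z$ with covariance $\lim\mu(W\otimes W)/t$. Take
$R=t^{a_4}$ with $1/\alpha<a_4<1/2$. Replacing $W$ by $W^R$ in (\ref{bulk}) costs
$O(K^qt^{1-\alpha a_4})$, which is $o(t^{q/2})$ for small $\eta$. By (\ref{ros}),
$W^R/\sqrt t$ is bounded in every $L^p$, so the moments converge and (\ref{bulk})
equals $(\mathrm E|Z|^{q_c}+o(1))\,t^{q/2}$. Collecting the three cases gives our
third result:
\begin{equation}
\langle|X_t|^{q_c+\lambda/\ln t}\rangle=
\begin{cases}
\big[\alpha\omega_\alpha\int_{1/\alpha}^1e^{\lambda y}dy+o(1)\big]\,t\ln t,
 &1<\alpha<2,\\[4pt]
\big[\omega_2e^{\lambda/2}+2\omega_2\int_{1/2}^1e^{\lambda y}dy+o(1)\big]\,t\ln t,
 &\alpha=2,\\[4pt]
\big[e^{\lambda/2}\,\mathrm E|Z|^{q_c}+e^{\lambda}A_{q_c}+o(1)\big]\,t^{\alpha-1},
 &\alpha>2 .
\end{cases}
\label{window}
\end{equation}
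The corner of $\nu(q)$ is thus rounded over a range of order $1/\ln t$, and
$\lambda=0$ gives the critical moment itself.

Our first example is the nonlinear version of the Pomeau--Manneville map used in
\cite{AC}. Let $\hat f$ have three increasing branches, each onto $[0,1]$, with
$\hat f(1-x)=1-\hat f(x)$ and jumps $-1,0,+1$. The branches are $C^2$ with slope
greater than one, end points included, except at the marginal points $0$ and $1$.
There $\hat f'(0)=1$ and $\hat f''(x)\sim b\gamma(\gamma-1)x^{\gamma-2}$ as
$x\to0$, with $b>0$ and $1<\gamma<2$. The displacement $X_t$ is the sum of the
first $t$ jumps, and initial points are uniformly distributed. Let $\tau=1$ on the
central interval, let $\tau$ be the exit time on each outer interval, and put
$T=\hat f^\tau$. Then $v$ is the jump of the branch.

The successive preimages $x_k$, under the left branch, of its right end point
satisfy $x_k\sim(\alpha/bk)^\alpha$ with $\alpha=1/(\gamma-1)$. The variation of
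$\ln\hat f'$ on $[x_{k+1},x_k]$ is $O(k^{-2})$, so $T$ has bounded distortion
\cite[Sec.~6]{Y99}. It is uniformly expanding and Markov, with three image sets,
each containing the central interval. Hence it is a mixing Gibbs--Markov map. Such
a map has a positive invariant density $\varrho$, here Lipschitz on each of the
three intervals. It also satisfies
\begin{equation}
|\mu(E\cap E')-\mu(E)\mu(E')|\le C\theta^n\mu(E)\mu(E')
\label{psi}
\end{equation}
for past and future events of its itinerary that are $n\ge1$ steps apart
\cite{AD}. This gives (iii), and also (i), with $\mathcal Q_k$ the cylinders of
length $k+1$ and $h=1/\varrho$. Symmetry gives $\mu(\xi)=0$. Since $u=\tau$,
assumption (ii) holds with $\omega'=0$ and
$\omega_q=2\varrho(0)(\alpha/b)^\alpha/\bar\tau$. So (\ref{window}) applies, and
\begin{equation}
\langle|X_t|^q\rangle\sim
\frac{2q\,\varrho(0)\,(\alpha/b)^\alpha}{\bar\tau\,(q-\alpha)(q+1-\alpha)}\;
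t^{q+1-\alpha},\qquad q>q_c .
\end{equation}

The second example is Pikovsky's map \cite{Pik,CHMV}, which preserves Lebesgue
measure on $[-1,1]$. It is odd, and for $\gamma>1$ and $x>0$ its value
$y=\hat f(x)$ is defined by
\begin{equation}
x=\frac{(1+y)^\gamma}{2\gamma}\quad(y<0),\qquad
x=y+\frac{(1-y)^\gamma}{2\gamma}\quad(y>0).
\end{equation}
The jump is $\mathrm{sign}\,x$. Let $x_0=1/(2\gamma)$, and let $x_{k+1}>0$ solve
$\hat f(x_{k+1})=x_k$. Then $1-x_k\sim(2\alpha/k)^{\alpha-1}$, where now
$\alpha=\gamma/(\gamma-1)$. We take for $T$ the first return map to $(-x_1,x_1)$,
with return time $\tau$, and set
$\xi=\sum_{i=1}^{\tau}\mathrm{sign}\,\hat f^i=\pm\tau$. The measure $\mu$ is
uniform.

Each branch of $T$ is onto one of the four intervals $\pm(0,x_0)$,
$\pm(x_0,x_1)$. Their transition graph is irreducible and has cycles of lengths
two and three. The map $T$ is uniformly expanding, and its distortion is bounded
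as before. The only new factor is the slope $2(1-|y|)^{1-\gamma}$ of the first
step, whose logarithm varies by $O(1/k)$ for $|y|\in(x_{k-1},x_k)$. Hence
(\ref{psi}) holds again. By Kac's formula, a uniform initial point can be written
as $\hat f^{\tau-u+1}(x)$, where $h=\tau/\bar\tau$ and $u$ is uniform on
$\{1,\dots,\tau\}$. The same formula gives
$\mu(\tau>k)/\bar\tau=(1-x_k)^\gamma/(2\gamma)$ for $k\ge1$. So (i)--(iii) hold,
with $\omega'_q=(2\alpha)^{\alpha-1}$ and $\omega_q=(\alpha-1)\omega'_q$, and the
amplitude is elementary:
\begin{equation}
\langle|X_t|^q\rangle\sim
\frac{q(q-1)(2\alpha)^{\alpha-1}}{(q-\alpha)(q+1-\alpha)}\;t^{q+1-\alpha},
\qquad q>q_c .
\end{equation}
For $\gamma=3/2$, the value simulated in \cite{AC}, we have $q_c=4$, and
(\ref{window}) gives $\langle X_t^4\rangle\sim[3(\mathrm EZ^2)^2+216]\,t^2$.

We come finally to the periodic Lorentz gas. A particle moves at unit speed among
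disjoint convex scatterers, whose boundaries are $C^3$ with positive curvature.
There are finitely many scatterers per cell, and the free area of a cell is
$\mathcal A$. The horizon is infinite: up to lattice translations there is a
finite nonempty set of corridors, that is, maximal strips free of scatterers. If
corridor $c$ has width $w_c$ and period $L_c$ along its axis, we define
\begin{equation}
\Omega_c=\frac{L_cw_c^2}{\pi\mathcal A},\qquad\Omega=\sum_c\Omega_c .
\end{equation}
For discs of radius $r_0\in[1/\sqrt8,1/2)$ on the unit square lattice,
$\Omega=2(1-2r_0)^2/[\pi(1-\pi r_0^2)]$. Now $T$ is the collision map modulo the
lattice, $\mu$ is its smooth invariant measure and $\xi$ is the free flight
vector. Time reversal gives $\mu(\xi)=0$. We allow two kinds of ensemble. The
particle may start at a collision, with law $\mu$, so that $h=1$ and $u=\tau$. Or
it may start with a H\"older density $\rho$ relative to the normalized Liouville
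measure, in which case $\bar\tau h/\tau$ is the average of $\rho$ along the
flight. Equilibrium means $\rho=1$.

To check (i) we use the Young tower with exponential tails that models $T$
\cite{Y98,Ch99}. The symbol of a point in the tower determines which two
scatterers its flight joins \cite{SV}. The symbols at times $j-l,\dots,j+l$ locate
the $j$-th collision to within $C\theta^l$ \cite[Sec.~4.1]{Y98}. If the tower has
period $p$, we restrict its measure to one cyclic component and normalize. The
result still projects to $\mu$, since $T^p$ is ergodic. On the expanding quotient
of that component, correlations between Lipschitz and bounded functions decay
exponentially \cite{Y99}. By bounded distortion, $l$ iterations of the transfer
operator turn the indicator of any union of $l$-cylinders into a function of
uniformly bounded Lipschitz norm. The sequence of symbols is therefore strongly
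mixing at an exponential rate.

Now cut the boundary of each scatterer into $2^{\lfloor\sigma k\rfloor}$ equal
arcs. Let $\mathcal Q_k$ record the two scatterers joined by a flight, including
their relative cell, and the arcs containing its end points. Then $\tau$, $\xi$
and $h/\tau$ vary exponentially little on atoms. Outside a set of measure
$C2^{\sigma k}\theta^l$, the arc of collision $j$ is a function of the symbols at
times $j-l,\dots,j+l$. For the events in (\ref{mix}) we choose
$l=\lfloor n/3\rfloor+i+1-j$ when $j\le i+1$, and $l=\lfloor n/3\rfloor+j-i-n$
when $j\ge i+n$; by stationarity we may shift all these windows to positive times.
Up to sets of measure $C2^{\sigma k}\theta^{n/3}$, the events $E$ and $E'$ are
then determined by symbols at least $n/3-1$ steps apart. Taking
$2^{-\sigma}=\theta^{1/3}$ proves (\ref{mix}).

For (iii), let $\kappa=\xi+O(1)$ be the change of cell during a flight. Sz\'asz
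and Varj\'u \cite[Lemma~16]{SV} (see \cite[Sec.~3]{MPT} for this form) proved
that, for any fixed $V$,
\[
\mu\big(|\kappa|=p,\ |\kappa_j|\ge p^{4/5}\big)\le Cp^{-\delta}\mu(|\kappa|=p),
\qquad 1\le j<V\ln p .
\]
We sum over $s<p\le s^{5/4}$ and add $\mu(|\kappa|>s^{5/4})=O(s^{-5/2})$. This
gives (iii), with $\alpha=2$, for $j<V\ln s$. For larger $j$ it follows from
(\ref{mix}), once $V$ is large.

Assumption (ii) is geometric. Every sufficiently long flight crosses a corridor at
a small angle $\phi$ \cite{Ble,SV}. Scatterers touch both edges of the corridor
periodically, so the flight extends only $O(1)$ beyond them, and
$\tau=w_c/|\sin\phi|+O(1)$. For each of the two directions of travel, the flights
that cross with angle in $d\phi$ have $\mu/\bar\tau$-measure
$L_c|\sin\phi|\,d\phi/(2\pi\mathcal A)$. From a point inside the corridor, the
angles for which $u>s$ fill an interval of length $w_c/s+O(s^{-2})$ around each of
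the two directions. The parts of these flights outside the corridor have Liouville
measure $O(s^{-2})$. Thus (ii) holds with $\alpha=2$ and measures carried by the
corridor directions, and
\begin{equation}
\frac{\mu(\tau>s)}{\bar\tau}=\frac{\Omega}{s^2}+O(s^{-3}),\qquad
P(u>s)=\frac{\Omega'}{s}+O(s^{-1-\delta}).
\label{geom}
\end{equation}
Here $\Omega'=0$ for a start at a collision. Otherwise
$\Omega'=\sum_c\bar\rho_c\Omega_c$, where $\bar\rho_c$ is the average of $\rho$
over the points of corridor $c$ and the two velocities parallel to it. In
equilibrium $\Omega'=\Omega$.

It remains to substitute (\ref{geom}) in (\ref{F}) and (\ref{Phi}), with $|v|=1$.
Equations (\ref{tail}), (\ref{high}) and (\ref{second}) become
\begin{align}
P(|X_t|>r)&=\Big[\frac{\Omega'}{r}+\frac{\Omega\,(t-r)}{r^2}\Big]
 \big(1+O(t^{-\delta})\big),\qquad t^{1/2+\eta}\le r\le(1-\eta)t,
\label{Ltail}\\
\langle|X_t|^q\rangle&=\frac{q}{q-1}\Big(\Omega'+\frac{\Omega}{q-2}\Big)t^{q-1}
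 +O(t^{q-1-\delta}),\qquad q>2,
\label{Lq}\\
\langle|X_t|^2\rangle&=2\Omega\,t\ln t+\big[B+2(\Omega'-\Omega)\big]\,t
 +O(t^{1-\delta}),
\label{L2}
\end{align}
where $\delta>0$ may depend on $\eta$ and $q$, and
\begin{equation}
B=\lim_{s\to\infty}\Big[\frac{\mu\big((\tau\wedge s)^2\big)}{\bar\tau}
-2\Omega\ln s\Big]+\frac2{\bar\tau}\sum_{j\ge1}\mu(\xi\cdot\xi_j).
\label{LB}
\end{equation}
Convergence of the last series was already known from \cite{CD}. The Gaussian
limit of $X_t/\sqrt{t\ln t}$ has second moment $\Omega$ \cite{CD}, so the leading
term of (\ref{L2}) is the doubling predicted in \cite{Det}. The rest of (\ref{L2})
excludes any term between $t\ln t$ and $t$, and gives a formula for the intercept
that was fitted in \cite{CGLS}. The transition is described by (\ref{window}) with
$\omega_2=\Omega$. In equilibrium the tail (\ref{Ltail}) is simply $\Omega t/r^2$,
and the amplitude in (\ref{Lq}) is $q\Omega/(q-2)$. This is $q-1$ times the
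amplitude for a start at a collision, so the high moments keep a permanent memory
of the initial ensemble.

We have determined the transport moments at and above the transition, amplitudes
included, for deterministic systems whose flights mix exponentially and do not
cluster. Above the transition the amplitudes depend only on the tail of one flight
and on the ensemble. Correlations between flights enter through the Gaussian part
of the critical moment when $\alpha>2$, and through the linear term of the mean
square displacement when $\alpha=2$. We have not optimized the exponents $\delta$,
and we have not treated the case $\alpha\le1$, where $\nu(q)$ has no corner.

\end{document}
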